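# A short proof of Păun's positivity theorem for relative adjoint classes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Păun proved that $c_1(K_{X/Y})+\{\beta\}$ contains a positive current, smooth on the regular fibres, when $\beta$ is semipositive and the class is Kähler on those fibres. We deduce this from the Aubin–Yau theorem by two applications of the second derivative test. The proof uses no Ohsawa–Takegoshi theorem, no approximation of plurisubharmonic functions, and no elliptic equation for the geodesic curvature. The same two lemmas show directly, without resolution of singularities, that the Albanese map of a compact Kähler manifold with nef anticanonical bundle is surjective.

## 1. Introduction

**Theorem A.** *Let $p:X\to Y$ be a proper surjective holomorphic map of connected complex manifolds. Let $W\subsetneq Y$ be a closed analytic set containing the critical values of $p$, and put $X_0=p^{-1}(Y\setminus W)$. Let $\beta\ge0$ be a smooth closed $(1,1)$-form on $X$ such that $c_1(K_{X_y})+\{\beta\}|_{X_y}$ is a Kähler class for every $y\in Y\setminus W$.*

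*Then $c_1(K_{X/Y})+\{\beta\}$ contains a closed positive current $\Theta$ which is a smooth semipositive form on $X_0$. Moreover:*

1. *if $\beta$ is Kähler, then $\Theta$ is Kähler on $X_0$;*
2. *if $\beta\ge p^*\gamma$ for a smooth real $(1,1)$-form $\gamma$ on $Y$, then $\Theta\ge p^*\gamma$.*

For compact Kähler $X$ and $Y$, this is the main theorem of Păun [P, Theorem 1.1], together with the two complements stated after it. Its principal application is the following.

**Theorem B** ([P, Theorem 1.4]). *If $X$ is a connected compact Kähler manifold and $-K_X$ is nef, then the Albanese map of $X$ is surjective.*

Theorem B was conjectured by Demailly, Peternell and Schneider [DPS], and proved in the projective case by Zhang [Z]. Cao [C] later gave another proof, using the Harder–Narasimhan filtration of $T_X$.

### Known proofs

Following Schumacher [S1, S2], Păun glues the fibrewise twisted Kähler–Einstein metrics into a smooth form $\rho$ on $X_0$. Two things must then be proved.

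**Positivity on $X_0$.** One reduces to a one-dimensional base and introduces the horizontal lift $v$ and the geodesic curvature $c(\rho)$. A curvature computation gives the twisted form of Schumacher's identity,
$$(1-\Delta)\,c(\rho)=|\bar\partial v|^2+\beta(v,\bar v).$$
Păun concludes with Schumacher's heat kernel estimate. The maximum principle also suffices at this last stage [S1, G]. The identity followed by the maximum principle is the simplest earlier argument I know, and it is the one given in [LPWZ, §2.2]. The recent paper [CRW] also relies on the identity. In polarized settings there are other approaches, by Bergman kernel iteration [T] and by the Kähler–Ricci flow [B]. For smooth families, [LPWZ] extends positivity to big classes by much deeper methods.

**Extension to $X$.** One must bound the potential of $\rho$ from above near the singular fibres. This is the difficulty singled out in [P]. It is resolved there by Demailly's approximation theorem, Hölder's inequality, and the Berndtsson–Păun $L^{2/m}$ version of the Ohsawa–Takegoshi theorem. Later variants use the same extension theorem [G], [FHZ, Lemma 4.2], [CP, §3].

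### What is new

We keep the form $\rho$ and replace both arguments.

- **Extension (Lemma 2).** We write the fibrewise equation as an equality of top-degree forms on the total space and evaluate it at a fibrewise maximum of the potential. This bounds the potential in terms of an explicit function that is smooth on all of $X$. It replaces the whole of [P, §3.3].
- **Positivity (Lemma 3).** We minimize $\rho(v)$ over *all* lifts $v$ of a given tangent vector of the base. At a minimizer, one change of coordinates reduces the claim to a one-line computation. This replaces the whole of [P, §3.2], and works over a base of any dimension.
- **The Albanese map.** The two lemmas apply on $X$ itself, even if the Albanese image is singular. We therefore need none of the desingularizations, results on Kodaira dimension, or rigidity of exceptional divisors used in [P].

The underlying devices are classical. Evaluation at a maximum is the Aubin–Yau $C^0$ estimate. It was applied to projective degenerations of canonically polarized manifolds by Schumacher [S1, S2], Song [So, §4] and Song–Sturm–Wang [SSW, Lemma 4.6]. The observation here is that it needs no sign condition on the reference form and no hypothesis on the singular fibres, and that it produces a current in exactly the required class. Testing a tensor on a well-chosen extension of an extremal vector is in the spirit of Hamilton's maximum principle [H, §9]. To my knowledge, the resulting proofs of Theorems A and B are new.

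## 2. Conventions and the fibrewise equation

Put $dd^c=\frac{i}{2\pi}\partial\bar\partial$. Tangent vectors are of type $(1,0)$. For a real form $\eta=\frac{i}{2\pi}\sum\eta_{a\bar b}\,dw_a\wedge d\bar w_b$ we write $\eta(v)=\sum\eta_{a\bar b}v_a\bar v_b$.

Volume forms are smooth and strictly positive. If a volume form $\mu$ has density $e^f$ in holomorphic coordinates, then $\operatorname{Ric}\mu=-dd^cf$ is globally defined, and $-\operatorname{Ric}\mu$ represents the first Chern class of the canonical bundle.

We use two classical theorems.

**(AY)** ([A], [Y, Theorem 4]). *Let $F$ be a compact complex manifold of dimension $n$, let $m$ be a volume form on $F$, and let $\theta$ be a smooth closed real $(1,1)$-form in a Kähler class. Then there is a smooth function $f$ with $\theta+dd^cf>0$ and $(\theta+dd^cf)^n=e^fm$.*

The usual statement assumes $\theta>0$. In general, choose $h$ with $\theta+dd^ch>0$ and apply it to $(\theta+dd^ch,\,e^hm)$. The solution is unique among $C^2$ functions. Indeed, if $f$ and $f'$ are solutions, the equation gives $e^f\le e^{f'}$ at a maximum of $f-f'$.

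**(Ext)** ([D, Chapter I, Theorem 5.24]). *Let $Z$ be a nowhere dense closed analytic subset of a complex manifold. A plurisubharmonic function on the complement of $Z$ which is locally bounded above near $Z$ extends plurisubharmonically across $Z$.*

We apply (Ext) in the following form, obtained by adding local potentials of $\theta$. Let $\theta$ be a smooth closed real $(1,1)$-form on the whole manifold. Let $\varphi$ be smooth off $Z$ and locally bounded above near $Z$, with $\theta+dd^c\varphi\ge0$ off $Z$. Then $\varphi\in L^1_{\rm loc}$, and $\theta+dd^c\varphi$ is a closed positive current on the whole manifold.

**Setting for Lemmas 1–3.** Let $p:M\to B$ be a proper surjective holomorphic submersion whose fibres $M_y$ have dimension $n$. Let $\mu$ and $\nu$ be volume forms on $M$ and $B$. Let $\theta$ and $\beta$ be smooth closed real $(1,1)$-forms on $M$ related by
$$\theta=\beta-\operatorname{Ric}\mu+p^*\operatorname{Ric}\nu. \tag{1}$$
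Assume that $\theta|_{M_y}$ lies in a Kähler class for every $y$. The fibres may be disconnected, and if $n=0$ an empty determinant is $1$.

Since $\nu$ has top degree on $B$, the product of an $(n,n)$-form with $p^*\nu$ depends only on the restriction of that form to the fibres.

The first lemma is the standard starting point, as in [S2, P]. We include the proof for completeness.

**Lemma 1.** *There is $\varphi\in C^\infty(M)$ such that $\rho=\theta+dd^c\varphi$ is positive definite on each fibre and*
$$\rho^n\wedge p^*\nu=e^{\varphi}\mu. \tag{2}$$

*Proof.* Let $\mu_y$ be the volume form on $M_y$ determined by $\mu_y\wedge p^*\nu=\mu$. On $M_y$, equation (2) reads $(\theta|_{M_y}+dd^c\varphi_y)^n=e^{\varphi_y}\mu_y$. It has a unique solution $\varphi_y$ by (AY), and these solutions define $\varphi$.

To see that $\varphi$ is smooth, trivialize $p$ smoothly near a fibre $F=M_{y_0}$ and fix $k\ge0$. Write $dd^c_y$ for the operator $dd^c$ of $M_y$. The map
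$$(y,f)\longmapsto\log\frac{(\theta|_{M_y}+dd^c_yf)^n}{\mu_y}-f$$
is smooth from a neighbourhood of $(y_0,\varphi_{y_0})$ in $B\times C^{k+2,1/2}(F)$ to $C^{k,1/2}(F)$. Its derivative in $f$ at that point is $\Delta-1$, where $\Delta\le0$ is the Laplacian of the metric $\theta|_F+dd^c\varphi_{y_0}$. This operator is invertible by Schauder theory. By the implicit function theorem and uniqueness, $y\mapsto\varphi_y\in C^{k+2,1/2}(F)$ is smooth near $y_0$. Since $k$ and $y_0$ are arbitrary, $\varphi$ is smooth. ∎

## 3. A maximum and a minimum

Let $\varphi$ and $\rho$ be as in Lemma 1.

**Lemma 2.** *For every $y\in B$,*
$$\max_{M_y}e^{\varphi}\ \le\ \max_{M_y}\frac{\theta^n\wedge p^*\nu}{\mu}.$$

*Proof.* Let $x$ be a maximum point of $\varphi|_{M_y}$. On $T_xM_y$ we have $dd^c\varphi\le0$, hence $0<\rho\le\theta$, hence $\rho^n\le\theta^n$. Therefore $e^\varphi\mu=\rho^n\wedge p^*\nu\le\theta^n\wedge p^*\nu$ at $x$. ∎

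**Lemma 3.** *If $\beta\ge p^*\gamma$ for a real $(1,1)$-form $\gamma$ on $B$, then $\rho\ge p^*\gamma$. If $\beta>0$, then $\rho>0$.*

*Proof.* Both assertions hold on vectors tangent to the fibres. So fix $y\in B$ and $0\ne\tau\in T_yB$. Call a vector $v$ a *lift* if it is tangent to $M$ at some point of $M_y$ and $dp(v)=\tau$.

The lifts form an affine bundle over the compact manifold $M_y$. It is modelled on $TM_y$, where $\rho$ is positive definite, so $\rho(v)\to+\infty$ as $v\to\infty$. Hence $\rho$ attains its minimum over all lifts at some $v_0\in T_xM$. We claim that
$$\rho(v_0)\ge\beta(v_0). \tag{3}$$
This suffices, because then $\rho(v)\ge\beta(v_0)$ for every lift $v$. In the first case $\beta(v_0)\ge\gamma(\tau)$, and in the second $\beta(v_0)>0$.

Take holomorphic coordinates $(z,t)$ centred at $x$ with $p(z,t)=t$. Write $\rho=dd^cu$ near $x$, and let $G=(u_{z_j\bar z_k})$ be the $n\times n$ matrix of the fibre metric. In any such coordinates, applying $dd^c\log$ to the densities in (2) and using (1) gives
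$$dd^c\log\det G=dd^c\varphi-\operatorname{Ric}\mu+p^*\operatorname{Ric}\nu=\rho-\beta. \tag{4}$$

Write $s=t_1$. We can choose the coordinates so that, at the origin,
$$v_0=\partial/\partial s,\qquad G=I,\qquad \partial_sG=0. \tag{5}$$
A linear change achieves the first two conditions. For the third, put $C=\partial_sG(0)$ and substitute $z=z'(I-sC)$, where $z$ and $z'$ are row vectors and $t$ is unchanged. This substitution is tangent to the identity at the origin and fixes the $s$-axis pointwise. It replaces $G$ by $(I-sC)\,G\,(I-sC)^*$, whose $\partial_s$-derivative at the origin is $-C+C=0$.

By (4) and (5), at the origin,
$$\rho(v_0)-\beta(v_0)=\partial_s\partial_{\bar s}\log\det G=\operatorname{tr}(\partial_s\partial_{\bar s}G)=\sum_j\partial_{z_j}\partial_{\bar z_j}\,u_{s\bar s}.$$
Now $u_{s\bar s}(z,0)$ is the value of $\rho$ on the vector $\partial/\partial s$ at the point $(z,0)$, and this vector is a lift. By the choice of $v_0$, the function $z\mapsto u_{s\bar s}(z,0)$ has a minimum at $z=0$. Its Laplacian there is nonnegative, which proves (3). ∎

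## 4. Proof of Theorem A

Choose volume forms $\mu$ on $X$ and $\nu$ on $Y$, and define $\theta$ by (1). The form $\theta$ is smooth on all of $X$ and represents $c_1(K_{X/Y})+\{\beta\}$. For $y\notin W$ we have $K_{X/Y}|_{X_y}\simeq K_{X_y}$, so $\theta|_{X_y}$ lies in a Kähler class.

Apply the lemmas to $X_0\to Y\setminus W$. Lemma 1 gives $\varphi\in C^\infty(X_0)$. Lemma 3, with $\gamma=0$, gives $\rho=\theta+dd^c\varphi\ge0$ on $X_0$.

The function $H=\theta^n\wedge p^*\nu/\mu$ is smooth on all of $X$. For every compact set $K\subset Y$, Lemma 2 and the properness of $p$ give
$$e^{\varphi}\le\max_{p^{-1}(K)}H<\infty\qquad\text{on }p^{-1}(K\setminus W).$$
So $\varphi$ is locally bounded above near $p^{-1}(W)$. By (Ext), $\Theta=\theta+dd^c\varphi$ is a closed positive current on $X$. It lies in $c_1(K_{X/Y})+\{\beta\}$ and equals the smooth form $\rho$ on $X_0$.

Assertion 1 is the second statement of Lemma 3. For assertion 2, the positive current $\Theta$ has measure coefficients, and $X\setminus X_0$ has Lebesgue measure zero. Lemma 3 therefore gives
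$$\Theta\ \ge\ \mathbf 1_{X_0}\,\rho\ \ge\ \mathbf 1_{X_0}\,p^*\gamma=p^*\gamma. \qquad ∎$$

Taking $W=\emptyset$ and $\beta=\varepsilon\omega$, with $\omega$ Kähler, recovers [P, Corollary 1.3]: in a smooth Kähler family whose fibres have nef canonical bundle, the relative canonical bundle is nef.

## 5. Proof of Theorem B

Let $\omega$ be a Kähler form on $X$, let $N=\dim X$, and let $\alpha:X\to A=\mathbb C^q/\Lambda$ be the Albanese map. The only property of $\alpha$ we use is that $\alpha^*$ is injective on holomorphic $1$-forms.

By Remmert's theorem, $Z=\alpha(X)$ is an irreducible analytic set. Let $d$ be its dimension. We must show that $d=q$. If $d=0$, then $\alpha$ is constant and injectivity gives $q=0$, so assume $d\ge1$.

Let $W$ be the union of $Z_{\rm sing}$ and the image of $\{\operatorname{rank}d\alpha<d\}$. By the theorems of Remmert and Sard, $W$ is a proper analytic subset of $Z$. Put $B=Z\setminus W$ and $M=\alpha^{-1}(B)$. Then $p=\alpha|_M:M\to B$ is a proper surjective submersion of connected manifolds.

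Let $\omega_A=i\sum dw_j\wedge d\bar w_j$ be the flat metric on $A$, and put $\nu=\omega_A^d|_B$. In local coordinates $t$ on $B$, the Cauchy–Binet formula shows that the density of $\nu$ is a constant multiple of $\sum_I|J_I|^2$, where the $J_I$ are the $d\times d$ minors of $\partial w/\partial t$. These minors are the Plücker coordinates of $T_yB\subset\mathbb C^q$. Thus
$$\gamma:=-\operatorname{Ric}\nu=dd^c\log\sum_I|J_I|^2\ \ge\ 0$$
is the pull-back of the Fubini–Study form under the Gauss map $y\mapsto T_yB$. (This use of the Gauss map is classical; compare [U, §10].)

Fix $\varepsilon>0$. Since $-K_X$ is nef, there is a volume form $\mu$ on $X$ with $\operatorname{Ric}\mu\ge-\varepsilon\omega$. Apply the lemmas to $p:M\to B$ with $\theta=\varepsilon\omega$. By (1),
$$\beta=\varepsilon\omega+\operatorname{Ric}\mu+p^*\gamma\ \ge\ p^*\gamma,$$
so Lemma 3 gives $\varepsilon\omega+dd^c\varphi\ge p^*\gamma\ge0$ on $M$.

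The form $p^*\nu=\alpha^*\omega_A^d$ is smooth on all of $X$, so $\varphi$ is bounded above by Lemma 2. By (Ext), $\varepsilon\omega+dd^c\varphi$ is a positive current on $X$. Hence
$$0\le\int_Mp^*\gamma\wedge\omega^{N-1}\le\int_X(\varepsilon\omega+dd^c\varphi)\wedge\omega^{N-1}=\varepsilon\int_X\omega^N .$$

The form $\gamma$ does not depend on $\varepsilon$. Letting $\varepsilon\to0$ gives $p^*\gamma=0$, and so $\gamma=0$. The Gauss map is therefore constant: all the tangent spaces of $B$ equal one subspace $E\subset\mathbb C^q$ of dimension $d$.

If $d<q$, choose a nonzero linear form $\ell$ vanishing on $E$. Then $\alpha^*d\ell$ vanishes on $M$, hence on $X$, contradicting the injectivity of $\alpha^*$. So $d=q$ and $Z=A$. ∎

## 6. A complement: the ramification divisor

Lemma 2 also gives a sharper form of Theorem A. Let $R$ be the effective divisor on $X$ defined locally by the greatest common divisor of the maximal minors of the Jacobian matrix of $p$. A related refinement is obtained, under different hypotheses and by $L^2$ methods, in [CP, §3].

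**Proposition.** *The current constructed in Section 4 satisfies $\Theta\ge[R]$. In particular, $c_1(K_{X/Y}-R)+\{\beta\}$ contains a closed positive current.*

*Proof.* Let $\sigma$ be the canonical section of $\mathcal O(R)$. Choose a smooth metric on this bundle, with Chern form $\chi$, so that $dd^c\log|\sigma|^2=[R]-\chi$.

The divisor $R$ does not meet $X_0$. On $X_0$, the function $\varphi'=\varphi-\log|\sigma|^2$ solves (2) for the data $(\theta-\chi,\ |\sigma|^2\mu,\ \nu)$, with the same form $\rho$. By the definition of $R$, the form $p^*\nu/|\sigma|^2$ extends smoothly to $X$. So Lemma 2 shows that $\varphi'$ is locally bounded above near $X\setminus X_0$. By (Ext),
$$0\le\theta-\chi+dd^c\varphi'=\Theta-[R]. \qquad ∎$$

## References

[A] T. Aubin, *Équations du type Monge–Ampère sur les variétés kählériennes compactes*, Bull. Sci. Math. 102 (1978), 63–95.

[B] R. Berman, *Relative Kähler–Ricci flows and their quantization*, Anal. PDE 6 (2013), 131–180.

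[C] J. Cao, *A remark on compact Kähler manifolds with nef anticanonical bundles and its applications*, arXiv:1305.4397.

[CP] J. Cao, M. Păun, *Remarks on relative canonical bundles and algebraicity criteria for foliations in Kähler context*, arXiv:2502.02183.

[CRW] J. Chen, S. Rao, K. Wang, *Matsumura's extension problem for pluricanonical forms in Kähler families I: the smooth and essentially Moishezon cases*, arXiv:2609.40040.

[D] J.-P. Demailly, *Complex Analytic and Differential Geometry*, online book, 2012.

[DPS] J.-P. Demailly, T. Peternell, M. Schneider, *Kähler manifolds with numerically effective Ricci class*, Compositio Math. 89 (1993), 217–240.

[FHZ] X. Fu, J. Han, Y. Zou, *Variation of Kähler–Einstein metrics with mixed singularities*, arXiv:2508.02212.

[G] H. Guenancia, *Families of conic Kähler–Einstein metrics*, arXiv:1605.04348.

[H] R. Hamilton, *Three-manifolds with positive Ricci curvature*, J. Differential Geom. 17 (1982), 255–306.

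[LPWZ] Y. Li, M. Păun, Z. Wang, X. Zhou, *Psh variation of singular Kähler–Einstein metrics and invariance of plurigenera for smooth Kähler families*, arXiv:2610.07826.

[P] M. Păun, *Relative adjoint transcendental classes and Albanese map of compact Kähler manifolds with nef Ricci curvature*, Adv. Stud. Pure Math. 74 (2017), 335–356. Numbering follows arXiv:1209.2195.

[S1] G. Schumacher, *Positivity of relative canonical bundles for families of canonically polarized manifolds*, arXiv:0808.3259.

[S2] G. Schumacher, *Positivity of relative canonical bundles and applications*, Invent. Math. 190 (2012), 1–56; erratum, 192 (2013), 253–255.

[So] J. Song, *Degeneration of Kähler–Einstein manifolds of negative scalar curvature*, arXiv:1706.01518.

[SSW] J. Song, J. Sturm, X. Wang, *Riemannian geometry of Kähler–Einstein currents III: compactness of Kähler–Einstein manifolds of negative scalar curvature*, arXiv:2003.04709.

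[T] H. Tsuji, *Dynamical construction of Kähler–Einstein metrics*, arXiv:math/0606626.

[U] K. Ueno, *Classification Theory of Algebraic Varieties and Compact Complex Spaces*, Lecture Notes in Math. 439, Springer, 1975.

[Y] S.-T. Yau, *On the Ricci curvature of a compact Kähler manifold and the complex Monge–Ampère equation, I*, Comm. Pure Appl. Math. 31 (1978), 339–411.

[Z] Q. Zhang, *On projective manifolds with nef anticanonical bundles*, J. Reine Angew. Math. 478 (1996), 57–60.
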